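\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\PD}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[An Elementary Proof of the Support Theorem]{An Elementary Proof of the Support Theorem for the Geodesic Ray Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\footnotetext{\textit{Math Subject Classifications.} 44A12, 53C65, 35A10.}
\footnotetext{\textit{Keywords and Phrases.} Geodesic ray transform, Support theorems, Holmgren's method.}

\begin{abstract}
Krishnan's support theorem for the geodesic ray transform on a simple manifold with real-analytic metric is proved without microlocal analysis. The analytic tools are the maximum principle, Cauchy's inequalities and the Weierstrass approximation theorem. The geometric input is that a nonzero Jacobi field vanishes at most once. The argument is the same in all dimensions.
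\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\geq 2$. The geodesic ray transform assigns to a function $f$ its integrals
\[
If(\g)=\int f(\g(t))\,dt
\]
over the maximal unit speed geodesics $\g$. A support theorem states that if $If$ vanishes on a suitable family of geodesics, then $f$ vanishes on the region which they sweep out.

We assume that $M$ is \emph{simple}: its boundary is strictly convex, and $\exp_x:\exp_x^{-1}M\to M$ is a diffeomorphism for all $x\in M$. In particular, no geodesic is trapped or has conjugate points. On such manifolds $I$ is injective by a theorem of Mukhometov; see \cite{Sh}.

For real-analytic $g$, a support theorem was proved by Krishnan \cite{K}, following a strategy of Boman and Quinto \cite{BQ}. His proof has three parts. The complex stationary phase argument of Stefanov and Uhlmann \cite{SU} (see also \cite{FSU}) shows that the conormals of the given geodesics are not in the analytic wave front set of $f$. The Sato--Kawai--Kashiwara theorem \cite[Theorem 8.5.6]{H} turns this into unique continuation. Finally, the region is swept out by cones of geodesics. The later proof of Mazzucchelli, Salo and Tzou \cite{MST} applies to general double fibration transforms, and it also rests on FBI transforms and microlocal unique continuation. See \cite{HS} and the survey \cite{JR} for recent work in this direction.

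The proof given here needs none of these three parts. We do the unique continuation in the space of geodesics instead of in $M$. Regarded as a function on the unit sphere bundle, $f$ is annihilated by every vertical vector field. Given a hypersurface $\{s=0\}$ in the space of geodesics, one such field has the form $t\PD_s+L$, where $t$ is arc length and $L$ does not involve $\PD_s$. Holmgren's duality argument would apply to this operator if we could divide test functions by $t$. The hypothesis $If=0$ allows us to do so, because it lets us subtract from any test function its value at $t=0$.

Several ingredients are borrowed. That $f$ does not depend on the direction is also the starting point of Mukhometov's energy method. For lines in the plane, the function $F=f(t,yt+s)$ satisfies $(t\PD_s-\PD_y)F=0$, and our argument becomes a dual form of Strichartz's induction on the moments $\int t^kF\,dt$ \cite{St}; see \cite{AB} for that method with a special class of weights. The iteration in Section~2 is the one in Ovsyannikov's proof of the linear Cauchy--Kovalevskaya theorem \cite{O}, and the touching ball in Section~3 is a standard companion of Holmgren's theorem. The closest precedent in method that we know of is the work of Lavrent'ev and Bukhgeim \cite{LB,Bu}, who treated analytic problems of integral geometry in small domains by operator equations in scales of Banach spaces. (We describe that work from memory and have not compared the details.) No result of these papers is used below.

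As in \cite{K}, we fix a simple manifold $\wt M$ that contains $M$ in its interior and to which $g$ extends real-analytically. We extend $f$ by zero to $\wt M$, and from now on geodesics are maximal geodesics of $\wt M$. The following is \cite[Theorem 1]{K}, with $L^1$ allowed in place of $L^2$.

\begin{thm}\label{T}
Let $(M,g)$ be simple, with $g$ real-analytic. Let $\Ac$ be an open set of geodesics of $\wt M$, each of which can be deformed within $\Ac$ to a point of $\PD\wt M$. If $f\in L^1(M)$ and $If(\g)=0$ for almost every $\g\in\Ac$, then no geodesic in $\Ac$ meets $\supp f$. In particular, $f=0$ on the set $M_{\Ac}$ of points of $M$ that lie on geodesics in $\Ac$.
\end{thm}

Here $\supp f$ is the essential support, and we take $f$ to be zero outside it.

\section{Uniqueness for solutions with zero integral in $t$}

In this section the variables are $(t,y,s)\in\Rb\times\Rb^m\times\Rb$, and $B\subset\Rb^{1+m}$ is a product of compact intervals with $0$ in its interior.

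\begin{prop}\label{P}
Let $L$ be a first order differential operator in $(t,y)$ whose coefficients are real-analytic functions of $(t,y,s)$ near $B\times[-\ve,\ve]$. Let $F\in L^1(B\times(-\ve,\ve))$ vanish for $s<0$ and for $(t,y)$ in a neighborhood of $\PD B$. Suppose that
\[
(t\PD_s+L)F=0,\qquad \int F(t,y,s)\,dt=0,
\]
the first in the sense of distributions and the second for almost every $(y,s)$. Then there is $\delta>0$ such that $F=0$ almost everywhere in $\{s<\delta\}$.
\end{prop}

\begin{proof}
Let $\Omega_\rho\subset\Cb^{1+m}$ be the set of points at distance at most $\rho$ from $B$ in the maximum norm. Fix $r\in(0,\ve)$ so small that the coefficients of $L$ extend holomorphically to a neighborhood of
\[
D=\Omega_{2r}\times\{s\in\Cb:|s|\leq r\}.
\]
Let $\Hc$ be the space of functions holomorphic near $D$, and let $\delta\in(0,r)$ be a number to be chosen later. For $\vp\in\Hc$ put
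\[
T\vp=\frac{\vp(t,y,s)-\vp(0,y,s)}{t},\qquad
\psi=\int_s^\delta T\vp(t,y,\sigma)\,d\sigma,\qquad
K\vp=-L^*\psi,
\]
where $L^*$ is the formal transpose of $L$. All three functions belong to $\Hc$. We show first that $F$ does not distinguish $\vp$ from $K\vp$, and then that $K^k\vp\to0$.

By construction,
\[
(t\PD_s+L)^*\psi=-t\PD_s\psi+L^*\psi=\vp-\vp|_{t=0}-K\vp .
\]
The integral of $F$ against the left side over $\{s<\delta\}$ is zero, since $\psi=0$ at $s=\delta$. To justify this, test the equation for $F$ against $\chi((\delta-s)/h)\psi$, where $\chi$ is smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. The term containing $\chi'$ is $O\big(\int_{\delta-2h<s<\delta}|F|\big)$, which tends to $0$ with $h$. The integral of $F$ against $\vp|_{t=0}$ is also zero, since $\int F\,dt=0$. Hence
\begin{equation}\label{E1}
\int_{s<\delta}F\vp=\int_{s<\delta}F\,K\vp\qquad\text{for all }\vp\in\Hc.
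\end{equation}

Write $\|\vp\|_{\rho,s}=\max_{\Omega_\rho}|\vp(\cdot,s)|$. For $r\leq\rho\leq 2r$ we have
\[
\|T\vp\|_{\rho,s}\leq \frac{2}{r}\,\|\vp\|_{\rho,s}.
\]
Indeed, the bound is clear where $|t|\geq r$, and it extends to the disc $|t|\leq r$ by the maximum principle. Cauchy's inequalities now give
\[
\|K\vp\|_{\rho,s}\leq\frac{C}{h}\int_s^\delta\|\vp\|_{\rho+h,\sigma}\,d\sigma,
\qquad r\leq\rho<\rho+h\leq2r,\quad 0\leq s\leq\delta,
\]
where $C>0$ depends only on $L$, $B$ and $r$. Apply this $k$ times with $h=r/k$. The iterated integrals contribute the factor $(\delta-s)^k/k!$, and $k^k\leq e^kk!$, so
\begin{equation}\label{E2}
\|K^k\vp\|_{r,s}\leq\Big(\frac{Ck}{r}\Big)^k\frac{(\delta-s)^k}{k!}\max_D|\vp|
\leq\Big(\frac{eC\delta}{r}\Big)^k\max_D|\vp| .
\end{equation}

Choose $\delta<r/(eC)$. By \eqref{E2}, $K^k\vp\to0$ uniformly on $B\times[0,\delta]$. Iterating \eqref{E1}, we find that $\int_{s<\delta}F\vp=0$ for every $\vp\in\Hc$, and in particular for every polynomial. By the Weierstrass approximation theorem, $F=0$ almost everywhere in $B\times[0,\delta]$.
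\end{proof}

\section{Proof of the main result}

We work with oriented geodesics of positive length, and denote by $SN$ the unit sphere bundle of the interior $N$ of $\wt M$. These geodesics leave $\wt M$ transversally in finite time, so they form a manifold of dimension $2n-2$. To obtain a chart, take a small real-analytic hypersurface in $SN$ transversal to the geodesic flow, and parametrize it analytically by a ball $Z\subset\Rb^{2n-2}$. Let $\g_z$ be the geodesic whose velocity at time $0$ is the vector with parameter $z$. Then
\[
(t,z)\mapsto\dot\g_z(t)
\]
defines real-analytic coordinates on an open subset of $SN$. In this way a function of $z$ is also a function on that subset, invariant under the flow. A vector field on $SN$ is \emph{vertical} if it is tangent to the fibers of $SN\to N$.

\begin{lem}\label{L}
Let $s(z)$ be real-analytic near $z_0\in Z$, with $ds(z_0)\neq0$. There are a real-analytic vertical vector field $V$, defined in a neighborhood of the orbit $\{z=z_0\}$ in $SN$, and a real-analytic function $\tau(z)$, with $\g_{z_0}(\tau(z_0))\in N$, such that
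\[
Vs=t-\tau(z).
\]
\end{lem}

\begin{proof}
Write $\g=\g_{z_0}$. We use the usual description of the differential of the geodesic flow \cite[Chapter 1]{Pa}. A tangent vector to $SN$ at $\dot\g(t)$ is a pair $(u,v)$ of vectors at $\g(t)$ with $v\perp\dot\g(t)$. It is vertical when $u=0$, and the flow direction is $(\dot\g,0)$. If $J$ is a Jacobi field normal to $\g$, the flow carries the vectors $(J(t),J'(t))$ into one another.

Since $s$ is invariant under the flow, $ds(J(t),J'(t))$ does not depend on $t$. This linear functional of $J$ is not zero, because $ds\neq0$ and $ds(\dot\g,0)=0$. The Wronskian $\langle J',Y\rangle-\langle J,Y'\rangle$ is also independent of $t$, and it is a nondegenerate pairing of normal Jacobi fields. So there is a normal Jacobi field $Y\not\equiv0$ such that
\[
ds(J(t),J'(t))=\langle J'(t),Y(t)\rangle-\langle J(t),Y'(t)\rangle
\]
for all $J$ and $t$. In particular $ds(0,v)=\langle v,Y(t)\rangle$ for every vertical vector $(0,v)$ at $\dot\g(t)$.

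As there are no conjugate points, $Y$ has at most one zero, and a zero of a nontrivial Jacobi field is simple. If $Y(t_0)=0$ with $\g(t_0)\in N$, put $v(t)=Y(t)/(t-t_0)$. Otherwise take any $t_0$ with $\g(t_0)\in N$ and put $v(t)=(t-t_0)Y(t)$. In both cases $v$ is real-analytic, and $\langle v,Y\rangle$ equals $t-t_0$ times a positive function.

Extend $(0,v(t))$ to a real-analytic vertical vector field $W$ near the orbit. For example, keep its components in the coordinates $(t,z)$ independent of $z$, and project orthogonally, in these coordinates, onto the vertical subspaces. On the orbit, $Ws=\langle v,Y\rangle$. By the implicit function theorem, $Ws=(t-\tau(z))q(t,z)$ near the orbit, where $\tau$ and $q$ are real-analytic, $\tau(z_0)=t_0$ and $q>0$. Take $V=W/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $\Sigma$ be the set of geodesics that meet $\supp f$. It is closed. Suppose that some geodesic of $\Ac$ belongs to $\Sigma$. As it is deformed to a point of $\PD\wt M$, it eventually misses $M$, and so leaves $\Sigma$. Thus $\Sigma$ has a boundary point in $\Ac$. Take a chart $Z\subset\Ac$ centered at that point.

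Choose $c\in Z\setminus\Sigma$ so close to the center that $\Sigma\cap Z$ has a point $z_0$ nearest to $c$. After moving $c$ halfway towards $z_0$, we may assume that $z_0$ is the only nearest point. Then the function $s(z)=|z-c|^2-|z_0-c|^2$ satisfies $ds(z_0)\neq0$ and
\begin{equation}\label{E3}
s>0\quad\text{on }(\Sigma\cap Z)\setminus\{z_0\}.
\end{equation}
Complete $s$ to real-analytic coordinates $(y,s)$ centered at $z_0$. Take $V$ and $\tau$ from Lemma~\ref{L}, and shift the origin on each geodesic by using $t-\tau(z)$ as the new coordinate $t$. Then $Vs=t$, which means that
\[
V=t\PD_s+L,
\]
where $L$ is a vector field in $(t,y)$ with coefficients real-analytic in $(t,y,s)$.

Let $F(t,z)=f(\g_z(t))$. This is the pullback of $f$ to $SN$, so it is locally integrable and constant on the fibers. Hence $VF=0$. Moreover $\int F\,dt=If(\g_z)=0$ for almost every $z$, and $F=0$ for $s<0$ by \eqref{E3}.

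It remains to choose the box $B$. Take $[a,b]$ with $\g_{z_0}([a,b])\subset N$ such that $(a,b)$ contains $0$ and all the times at which $\g_{z_0}$ is in $M$. For $z$ near $z_0$, the function $F(\cdot,z)$ is then supported in a fixed compact subset of $(a,b)$. Let $Q$ be a small closed cube centered at $y=0$. By \eqref{E3}, the closed set $\Sigma$ misses $\PD Q\times\{0\}$, and therefore misses a neighborhood of it. So, for $B=[a,b]\times Q$ and small $\ve$, the function $F$ vanishes when $|s|<\ve$ and $(t,y)$ is near $\PD B$.

Proposition~\ref{P} now shows that $F=0$ almost everywhere in a neighborhood of $(a,b)\times\{z_0\}$. Since $SN\to N$ is a submersion, $f=0$ almost everywhere in a neighborhood of $\g_{z_0}\cap M$. This contradicts $z_0\in\Sigma$, and the theorem is proved.
\end{proof}

The same proof applies when the integrals carry a nowhere vanishing real-analytic weight $\kappa$ on $SN$. One takes $F=\kappa f$ and replaces $L$ by $L-\kappa^{-1}V\kappa$.

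\end{document}
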